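# Fully distributed tâtonnement for chores: beating 1/ε², with polylogarithmic dependence on the disutilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaudhury, Kroer, Mehta and Nan gave a fully distributed tâtonnement for Fisher markets with chores. For CES disutilities it takes $O(\varepsilon^{-2})$ rounds, with a constant that is polynomial in the disutility range $D$ and exponential in the CES exponent. For general convex homogeneous disutilities they give no rate. We give a fully distributed rule for CES markets that takes $\tilde O(\varepsilon^{-7/4})$ rounds from any positive prices, with a constant that is polynomial in $\log D$, the exponent and its conjugate. A second rule has a polynomial round bound for all monotone convex homogeneous disutilities, including linear ones. We also show that the two earlier tâtonnement rules need $\Omega(D)$ rounds.

## 1. Model and results

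There are $n$ agents and $m$ divisible chores, each in unit supply. Agent $i$ must earn $B_i>0$. Her disutility $d_i:\mathbb R^m_+\to\mathbb R_+$ is *CCH*: continuous, convex, 1-homogeneous, nondecreasing, and positive away from $0$. As in [1], normalize $\sum_iB_i=1$ and $d_i(\mathbf 1)=1$. Put
$$B_{\min}=\min_iB_i,\qquad D=1/\min_{i,j}d_i(e_j).$$
In a *CES market*, $d_i(X)=(\sum_j(d_{ij}X_j)^\rho)^{1/\rho}$ with $\rho\in(1,\infty)$, and we write $\sigma=\rho/(\rho-1)$.

At prices $p>0$, agent $i$ demands a bundle $X_i$ minimizing $d_i$ subject to $\langle p,X_i\rangle\ge B_i$. Let $z=\sum_iX_i$ be the total demand, and let $b_j=p_jz_j$ be the *payout* of chore $j$. We use two notions of approximate competitive equilibrium (CE).

- Prices $p$ are an **ε-CE** if some demanded bundles satisfy $1-\varepsilon\le z_j\le1/(1-\varepsilon)$ for all $j$. This is the notion of [1].
- A pair $(p,X)$ is a **weak ε-CE** if $\sum_iX_i=\mathbf 1$, $|\langle p,X_i\rangle-B_i|\le\varepsilon B_i$, and $(1-\varepsilon)d_i(X_i)\le d_i(Y)$ whenever $\langle p,Y\rangle\ge\langle p,X_i\rangle$. This is essentially the notion used for CCH markets in [3], strengthened to exact clearing.

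In a *round*, the manager of each chore $j$ posts $p_j$ and observes $z_j$. A rule is *fully distributed* if each manager uses only her own observations and fixed parameters.

### Previous results

Chaudhury, Kroer, Mehta and Nan introduced *relative tâtonnement* [2], which is not distributed:
$$p_j\leftarrow p_j+\eta\Big(\tfrac1m\sum_lz_l-z_j\Big).$$
They then introduced the fully distributed *multiplicative tâtonnement* [1]:
$$p_j\leftarrow p_j+\eta(p_j-b_j).$$
Both start on the simplex $\sum_jp_j=1$. For CCH markets, their convergence results are asymptotic. For CES markets, both have rate $O(\varepsilon^{-2})$. With equal budgets, the bound of [1, Corollary 1] is
$$O\Big(\big((\sigma-1)m^{\sigma-1}D^\sigma+D\big)\cdot m(4m^2)^{\rho-1}\kappa^\rho\cdot\frac{\log D}{\varepsilon^2}\Big),\qquad \kappa=\max_{i,j,l}\frac{d_{ij}}{d_{il}}\ge\frac Dm .$$

Centralized results include an FPTAS for well-behaved CCH disutilities [3]. For linear disutilities, there is a method solving $\tilde O(n/\varepsilon^2)$ linear programs [4], and a method with an instance-dependent linear rate [5]. Exact linear equilibrium is CLS-complete [6, 7]. So is CES equilibrium with ε given in binary [6], so a bound polynomial in the input size and $\log(1/\varepsilon)$ is not expected. To my knowledge, [1] and [2] contain the best previous guarantees for tâtonnement with chores.

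### New results

Throughout, $c>0$ is a sufficiently small absolute constant.

**Rule A (CES markets).** Start from any $p^{\rm init}>0$. Fix $\gamma\in(0,1]$ and
$$\Lambda\ge\sigma\big(\log(3mD)+2\|\log p^{\rm init}\|_\infty\big),\qquad \tau=c^2/\Lambda,\qquad h=c\tau/\sigma .$$
Manager $j$ posts $p_j=p_j^{\rm init}$ once, and sets a *ledger* $x_j=b_j$ and a *velocity* $v_j=0$. In phase $t=0,1,\dots$ she does the following.

1. Put $s_j=v_j/x_j$ and $q_j=x_j\exp(3|s_j|s_j)$.
2. For $\lceil\frac{2\sigma}\tau\log\frac{t+1}h\rceil$ rounds, post $p_j$ and update
$$p_j\leftarrow p_j\Big(\frac{q_j}{p_jz_j^{1-\tau}}\Big)^{1/\sigma}.$$
3. Post the resulting price $p_j^t$, observe $b_j$, and update simultaneously
$$x_j\leftarrow x_j+h(x_j-b_j)+hv_j,\qquad v_j\leftarrow(1-h\gamma)v_j+h(x_j-b_j).$$

She also keeps a moving average, $\bar p_j^0=p_j^0$ and $\bar p_j^{t+1}=(\bar p_j^t)^{1-h\gamma}(p_j^t)^{h\gamma}$.

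**Theorem 1.** Let $\chi=\min\{1/B_{\min},D^{2\sigma}\}$ and $\varepsilon\in(0,1)$. In every CES market, Rule A has the following properties.

(a) $p^t$ is an ε-CE for all but $O(\chi\rho^3\sigma\Lambda^6/(\gamma\varepsilon^2))$ values of $t$. Every limit point of $(p^t)$ is an exact equilibrium price vector.

(b) If $\gamma=\varepsilon^{1/4}$, then $\bar p^t$ is an ε-CE for all but $O(\chi\rho^3\sigma^3\Lambda^6\varepsilon^{-7/4})$ values of $t$. In particular, an ε-CE is reached within
$$O\big(\chi\,\rho^3\sigma^4\Lambda^7\,\varepsilon^{-7/4}\log(\chi\rho\Lambda/\varepsilon)\big)\quad\text{rounds.}$$

With equal budgets and uniform initial prices, this is
$$n\,\varepsilon^{-7/4}\cdot\mathrm{poly}\big(\rho,\sigma,\log(nmD/\varepsilon)\big).$$

**Rule B (all CCH markets).** For $\varepsilon\in(0,1)$ put
$$\alpha=\frac{c\varepsilon B_{\min}}m,\quad L=\log\frac{2D}\alpha,\quad \omega=c^2\varepsilon\alpha,\quad N=\Big\lceil \frac{mL^2}\omega\Big\rceil,\quad \eta=\frac1N .$$
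Start from any $x^0$ with $\sum_jx_j^0=1$ and all $x_j^0\ge\alpha$, for example the uniform vector. In each round,
$$\text{post } p_j=x_je^{-\alpha/x_j},\qquad\text{then set } x_j\leftarrow x_j+\eta(x_j-b_j).$$
The map $x_j\mapsto p_j$ is a bijection of $(0,\infty)$. So, exactly as in [1], the new price depends only on the chore's current price and demand.

**Theorem 2.** Let $T=N\lceil L/\omega\rceil=O(m^3L^3B_{\min}^{-2}\varepsilon^{-4})$. In every CCH market, under any tie-breaking, the following holds for at least half of the times $0\le t_0<T$. Over rounds $t_0,\dots,t_0+N-1$, let $p_j^{\min}$ be the lowest price of chore $j$, and let $\bar X_{ij}$ and $\bar z_j$ be the average demands. Then $p^{\min}$ and $X_{ij}=\bar X_{ij}/\bar z_j$ form a weak ε-CE.

The dependence on $\log D$ cannot be obtained by a better analysis of the earlier rules.

**Proposition 3.** For every large $D$, there is a CES market with $n=m=\rho=2$ and equal budgets with the following property. Take any sequence of positive step sizes that keeps prices positive from every start in the open simplex. From $(1/4,3/4)$, multiplicative tâtonnement needs $\Omega(D)$ rounds to reach the prices of a $0.1$-CE or a weak $0.1$-CE. Relative tâtonnement needs $\Omega(D^2)$ rounds.

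**Scope.** As in [1], rounds are synchronous, arithmetic is exact, and the parameters depend on bounds for the instance. Unlike the rule of [1], Rule A stores a constant number of extra values per chore. The logarithmic factors are not optimized.

**Credit.** The potential comes from [2, 4], and the use of Walras' law to conserve a sum comes from [1]. The exponent $7/4$ is known in centralized smooth nonconvex optimization [8, 9], and our averaging argument follows the ideas of [9, 10]. Step 3 resembles Hessian-driven damping [11], and step 2 resembles unbalanced Sinkhorn scaling [12]. Theorem 2 uses the Moreau-envelope technique of [13, 14].

The main new idea is to conserve the ledger instead of the price. Step 2 makes $b_j/x_j\approx z_j^\tau$, which is close to 1 even when $z_j$ is of order $D$. The factor $\exp(3|s_j|s_j)$ applies a nonlinear friction without breaking conservation. This friction replaces the global restart tests of centralized accelerated methods.

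## 2. Preliminaries

Operations on vectors are coordinatewise, and $\operatorname{osc}y=\max_jy_j-\min_jy_j$. In the lemmas and their proofs, and in the four steps of Section 4, $O(\cdot)$ hides absolute constants that do not depend on $c$.

Let $\phi_i(p)=\max\{\langle p,X\rangle:X\ge0,\ d_i(X)\le1\}$. Monotonicity gives $X_j\le D\,d_i(X)$. Hence, for demanded bundles,
$$\|p\|_1\le\phi_i(p)\le D\|p\|_1,\quad \langle p,X_i\rangle=B_i,\quad d_i(X_i)=\frac{B_i}{\phi_i(p)},\quad z_j\le \frac D{\|p\|_1}.\tag{1}$$
In particular, $\sum_jb_j=1$ at every price vector. Put $u=\log p$ and
$$G(u)=\sum_iB_i\log\phi_i(e^u).$$
With the earning shares $\pi_{ij}=p_jX_{ij}/B_i$, we have
$$\phi_i(pe^\delta)\ge\frac{\langle pe^\delta,X_i\rangle}{d_i(X_i)}=\phi_i(p)\sum_j\pi_{ij}e^{\delta_j}.$$
Jensen's inequality gives $G(u+\delta)\ge G(u)+\langle b,\delta\rangle$. So $G$ is convex and $b\in\partial G(u)$.

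## 3. Proof of Theorem 1

### 3.1 A change of variables

In a CES market $\pi_{ij}=(p_j/(d_{ij}\phi_i))^\sigma$. Write $\beta=\log b$ and $g=\log z$. Then
$$\beta=\sigma(u+\zeta),\qquad g=\beta/\rho+\zeta,\qquad \zeta_j=\frac1\sigma\log\sum_iB_i(d_{ij}\phi_i)^{-\sigma},\tag{2}$$
and $\operatorname{osc}\zeta\le\log D$. Define
$$W(u)=\tau u+(1-\tau)\beta=\beta-\tau g,\qquad M=\sigma^2/\tau^2.$$
Note that $Mh^2=c^2$ and $h\le c^3$.

**Lemma 1.** $W$ is a diffeomorphism of $\mathbb R^m$. Each round of step 2 multiplies $\|W(u)-\log q\|_\infty$ by at most $1-\tau/\sigma$.

Regard $u,b,\beta,\zeta$ and $H=\tau G(u)$ as functions of $w=W(u)$. Let $\|\delta\|_\infty\le1$, let primes denote values at $w+\delta$, and let $\|\cdot\|_r$ be the $L^r$ norm for the probability vector $b(w)$. Then:

(i) $\tau\|u'-u\|_\infty\le\|\delta\|_\infty$ and $\tau\|\zeta'-\zeta\|_\infty=O(\sqrt\chi\,\|\delta\|_2)$.

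(ii) The Jacobian $\beta_w$ has norm at most 4 on $L^2$, and $\|\beta'-\beta-\beta_w\delta\|_2=O(M\|\delta\|_4^2)$.

(iii) $H'-H=\frac12\langle b+b',\delta\rangle+O(M\|\delta\|_3^3)$.

*Proof.* The matrix $P_{jl}=\sum_i(B_i\pi_{ij}/b_j)\pi_{il}$ is stochastic and satisfies $b^\top P=b^\top$. So it is nonexpansive on every $L^r(b)$. We have $\pi_{il}\le b_l/B_{\min}$. By (1), the shares of any two agents in a chore differ by a factor of at most $D^{2\sigma}$. Thus $P_{jl}\le\chi b_l$.

Differentiate in $u$ along a direction $y$. The first derivative of $\log\phi_i$ is the mean of $y$ under $\pi_i$, and the second is $\sigma$ times its variance. By (2), the second derivative of $\beta_j$ is $\sigma^2$ times the variance of these means minus $\sigma^2$ times the mean of these variances, where $i$ has weight $B_i\pi_{ij}/b_j$. Therefore
$$\beta_u=\sigma(I-P),\qquad |\beta_{uu}[y,y]|\le\sigma^2P(y^2).$$

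Step 2 iterates the map $u\mapsto u+(\log q-W(u))/\sigma$. Its Jacobian is nonnegative with row sums $1-\tau/\sigma$, so it is a contraction in $\|\cdot\|_\infty$. Hence $W$ is bijective. The residual is $\sigma$ times the step, so it contracts as claimed.

Next, $W_u=\tau I+(1-\tau)\sigma(I-P)$ is invertible. By the Neumann series, $R=\tau W_u^{-1}$ is a convex combination of powers of $P$. Thus $W$ is a diffeomorphism and $\nabla H=R^\top b=b$.

Let dots denote derivatives along the segment from $w$ to $w+\delta$. Differentiating $w=\tau u+(1-\tau)\beta$ twice and using (2) gives
$$\tau\dot u=R\delta,\qquad \tau\dot\zeta=-PR\delta,\qquad \dot\beta=\frac{\delta-R\delta}{1-\tau},\qquad \ddot\beta=R\,\beta_{uu}[\dot u,\dot u].$$
In the norms at the current point, this yields $\|\dot\beta\|_r\le4\|\delta\|_r$ and $\|\ddot\beta\|_r\le M\|\delta\|_{2r}^2$. Taking $r=\infty$ shows that the weights $b$ change by a factor of at most $e^4$ along the segment. So all these weighted norms are comparable.

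Part (i) follows from $|(Py)_j|^2\le(P(y^2))_j\le\chi\|y\|_2^2$. Part (ii) is Taylor's theorem. Part (iii) is the trapezoid rule for $\dot H=\langle b,\delta\rangle$, whose second derivative is $\sum_jb_j\delta_j(\dot\beta_j^2+\ddot\beta_j)=O(M\|\delta\|_3^3)$ by Hölder's inequality. ∎

### 3.2 Stability

From now on $x,v,s$ denote values at the start of phase $t$, and $u,b,w,\dots$ denote values at $p^t$. A prime denotes phase $t+1$. Put $k=\tau/\rho\le c^2$ and
$$a=1-b/x,\qquad \ell=\log(b/x),\qquad \xi=3|s|s,\qquad \lambda=\log(x'/x),$$
$$r=w-\log x-\xi,\qquad f=k\log x+\tau\zeta .$$
Here $r$ is the residual left by step 2, and $-f$ acts as the driving force. By (2) and step 3,
$$\ell=\xi+\tau g+r,\qquad (1-k)\ell=\xi+f+r,\tag{3}$$
$$x'=x\big(1+h(s+a)\big),\qquad s'-s=h\,\frac{a-\gamma s-s(s+a)}{1+h(s+a)}.\tag{4}$$

**Lemma 2.** In every phase, $x$ is a positive probability vector, and
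$$\|r\|_\infty\le\frac{h^2}{(t+1)^2},\quad \|s\|_\infty\le5c,\quad k\operatorname{osc}\log x\le15c^2,\quad \|a\|_\infty,\|\ell\|_\infty,\|f\|_\infty=O(c^2).$$
Put $\Gamma(s)=3|s|s+s^2+\gamma s$ and $\mathrm{err}=(k+|s|+|f|)|f|+cs^2+|r|=O(c^3)$. Then, coordinatewise,
$$a=-f-\xi+O(\mathrm{err}),\quad s'-s=h\big(-f-\Gamma(s)+O(\mathrm{err})\big),\quad \lambda=h\big(s-\xi-f+O(\mathrm{err})\big).\tag{5}$$

*Proof.* For an ordered pair of chores $(j,l)$, write $[y]=y_j-y_l$. We prove by induction that $x>0$, $\sum_jx_j=1$, $\sum_jv_j=0$, the bound on $r$ holds, and for all pairs
$$[s]\le5c,\qquad \Theta:=k[\log x]+c[s]_+\le15c^2.\tag{6}$$

*Base case.* Here $s=0$, and (2) gives $\operatorname{osc}\log x\le\Lambda$. Since $\sum_jp_jz_j=1$, at $p^{\rm init}$ we have $\|g\|_\infty\le\operatorname{osc}g+|\log\|p\|_1|\le\Lambda$. So step 2 starts with residual $\tau\|g\|_\infty\le1$, and Lemma 1 gives the bound on $r$.

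*Consequences of the hypothesis.* Each of $s$ and $\ell$ has a nonnegative and a nonpositive coordinate, so its sup norm is at most its oscillation. Thus $\|s\|_\infty\le5c$. Also $\operatorname{osc}f\le16c^2$. Now (3) gives $\|\ell\|_\infty=O(c^2)$, and hence the same bound for $f$ and for $a=-\ell+O(\ell^2)$. Expanding (3) and (4) gives (5).

*Induction step.* The two sums are conserved because $\sum_jb_j=1$, and $x'>0$ by (4). The next phase starts with residual $r-\lambda-(\xi'-\xi)$, of norm at most 1. This gives the bound on $r'$.

If $[s]\le4.5c$, then $[s']\le4.5c+O(hc)\le5c$. Otherwise, since $|s|s+s^2$ is nondecreasing,
$$[\Gamma(s)]\ge2[\,|s|s\,]\ge[s]^2\ge20c^2.$$
Then (5) and $|[f]|\le16c^2$ give $[s']\le[s]$.

The quantity $\Theta$ changes by $O(hc^2)$ in a phase, so we may assume $\Theta\ge14c^2$. Then $k[\log x]\ge9c^2$ and $[f]\ge8c^2$. On $[-5c,5c]$, both $s-h\Gamma(s)$ and $s-3|s|s$ have slopes in $[0,1]$. So (5) gives
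$$[s']\le[s]_+-7hc^2,\qquad [\lambda]\le h([s]_+-7c^2).$$
If $[s]_+\le7c^2$, neither term of $\Theta$ increases. Otherwise $\Theta'-\Theta\le5khc-7hc^3\le0$. ∎

### 3.3 Total dissipation

Write $\mathbb Ey=\sum_jx_jy_j$, and let $\mathbb E'$ use the weights $x'$. By Lemma 2, the weights $x$ and $b$ of adjacent phases agree up to a constant factor. We use any of them in the norms $\|\cdot\|_2,\|\cdot\|_3,\|\cdot\|_4$. Define
$$\mathcal D_t=\mathbb E\big(a^2+\gamma s^2+|s|^3\big).$$

**Lemma 3.** $h\sum_{t\ge0}\mathcal D_t=O(1)$.

*Proof.* Call a sequence *negligible* if, uniformly in $T$, its sum over $t<T$ has absolute value at most
$$O(1)+O(\sqrt c\,h)\sum_{t<T}\mathcal D_t.$$
Write $\approx$ for equality up to a negligible sequence. Increments of sequences bounded by $O(1)$ are negligible. So are terms of size $O((t+1)^{-2})$.

By Lemma 2, any cubic monomial in $|s|,|s'|,|a|,|a'|$ has expectation $O(\mathcal D+\mathcal D')$. If it contains $a$ or $a'$, this improves by a factor $\sqrt c$. For example, $s^2|a|\le\sqrt{5c}\,(a^2+|s|^3)$. So cubic terms are negligible when their coefficient is $O(c^2h)$, or when it is $O(h)$ and they contain $a$ or $a'$.

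Let $\delta=w'-w=\lambda+(\xi'-\xi)+(r'-r)$. By (4),
$$\lambda=h(s+a)+O(h)(s^2+a^2),\quad \xi'-\xi=O(h)(s^2+a^2),\quad \|s'-s\|_2^2=O(h^2\mathcal D).\tag{7}$$

*Potential energy.* By (1), (3) and Lemma 2, $|H|\le\tau\log D+\tau\|g\|_\infty=O(1)$. Lemma 1(iii) and $Mh^2=c^2$ give
$$0\approx\tfrac12\langle b+b',\delta\rangle=\tfrac12\langle x+x',\delta\rangle-\tfrac12\langle xa+x'a',\delta\rangle .$$
We have $\frac12(x+x')\lambda=x'-x+O(x|\lambda|^3)$ and $\sum_j(x'_j-x_j)=0$. Hence $\langle x+x',\lambda\rangle\approx0$. Next,
$$\tfrac12\langle x+x',\xi'-\xi\rangle=\langle x',\xi'\rangle-\langle x,\xi\rangle-\tfrac h2\,\mathbb E(s+a)(\xi+\xi')\approx-3h\,\mathbb E|s|^3 .$$
Finally, (7) gives $\langle xa+x'a',\delta\rangle\approx h\,\mathbb E(a+a')(s+a)$. Therefore
$$0\approx3h\,\mathbb E|s|^3+\tfrac h2\,\mathbb E(a+a')s+\tfrac h2\,\mathbb E(a+a')a.\tag{8}$$

*Kinetic energy.* Expanding
$$\mathbb E's'^2=\mathbb E\,\frac{(s+h(a-\gamma s))^2}{1+h(s+a)}$$
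gives $0\approx\mathbb E's'^2-\mathbb Es^2\approx h\,\mathbb E(2as-2\gamma s^2-s^3)$. Also, by (7) and a shift of the time index,
$$h\,\mathbb Ea's\approx h\,\mathbb Ea's'\approx h\,\mathbb E'a's'\approx h\,\mathbb Eas .$$
Together these give
$$\tfrac h2\,\mathbb E(a+a')s\approx h\,\mathbb E(\gamma s^2+\tfrac12s^3).\tag{9}$$

*The last term of (8).* Let $t\ge1$, let a superscript minus denote phase $t-1$, and put $\mathcal N=(\mathcal D^-+\mathcal D+\mathcal D')^{1/2}+t^{-2}$. By (7),
$$\|\lambda-\lambda^-\|_2+\|\delta-\delta^-\|_2=O(h\mathcal N),\qquad M\|\delta\|_4^2+M\|\delta^-\|_4^2=O(c^2\mathcal N).$$
Apply Lemma 1(ii) at $w$ with displacements $\delta$ and $-\delta^-$, and add. This gives $\|\beta'-2\beta+\beta^-\|_2=O(c^2\mathcal N)$. Since $a=\log x-\beta+O(c^2|a|)$, it follows that
$$\|a'-2a+a^-\|_2=O(c^2\mathcal N).$$
A shift of the time index gives $h\,\mathbb Eaa'\approx h\,\mathbb E'a'a\approx h\,\mathbb Eaa^-$. Thus
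$$h\,\mathbb Eaa'\approx h\,\mathbb Ea^2+\tfrac h2\,\mathbb Ea(a'-2a+a^-)\approx h\,\mathbb Ea^2.\tag{10}$$

By (8)–(10), the sequence $h\,\mathbb E(3|s|^3+\frac12s^3+\gamma s^2+a^2)$ is negligible. It is at least $h\mathcal D_t$. Hence
$$h\sum_{t<T}\mathcal D_t\le O(1)+O(\sqrt c)\,h\sum_{t<T}\mathcal D_t,$$
which proves the lemma for small $c$. ∎

### 3.4 From weighted norms to every chore

Lemma 3 gives little weight to chores with tiny payouts. We control them without using a lower bound on the weights. Put
$$\nu_t=\|s\|_\infty+\|a\|_\infty+\frac h{t+1},\qquad S=\frac{\chi}{k^3h\gamma}.$$

**Lemma 4.** $\sum_t\nu_t^2=O(S)$.

*Proof.* Fix a chore and drop its index. Let
$$V(f,s)=f^2+ks^2-kfs,\qquad Z=f^2+ks^2+\gamma s^2+|s|^3 .$$
Since $\sqrt k\le c$, the form $V$ lies within a factor $1\pm c$ of $f^2+ks^2$. By Lemma 2,
$$k|fs|+s^2|f|+(|s|+|f|)\,\mathrm{err}=O(\sqrt c\,Z+|r|).$$

We have $f'=\tilde f+\tau(\zeta'-\zeta)$, where $\tilde f=f+k\lambda$. By (5), the first-order part of $V(\tilde f,s')-V(f,s)$ is
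$$\begin{aligned}&kh\big\{(2f-ks)(s-\xi-f)-(2s-f)(f+\Gamma(s))+O(\sqrt c\,Z+|r|)\big\}\\&\quad=kh\big\{-f^2-ks^2-2s\Gamma(s)+\gamma fs+O(\sqrt c\,Z+|r|)\big\}.\end{aligned}$$
Since $2s\Gamma(s)\ge4|s|^3+2\gamma s^2$, the explicit terms in the last braces sum to at most $-Z/2$. The second-order part is $V(k\lambda,s'-s)=O(kh^2)(Z+|r|)$. So
$$V(\tilde f,s')\le(1-kh/4)V(f,s)+O(kh|r|).$$

Since $\sqrt V$ is a norm,
$$V(f',s')\le\Big(1+\frac{kh}8\Big)V(\tilde f,s')+\Big(1+\frac8{kh}\Big)\tau^2(\zeta'-\zeta)^2.$$
Let $V_t$ be the maximum of $V$ over all chores in phase $t$. Lemma 1(i) gives
$$V_{t+1}\le(1-kh/8)V_t+O\Big(kh\|r\|_\infty+\frac{\chi\|\delta\|_2^2}{kh}\Big).$$
By (7) and Lemma 3, $\sum_t\|\delta\|_2^2=O(h/\gamma)$. Since $V_0\le1$, summing gives $\sum_tV_t=O(\chi/(k^2h\gamma))$. Finally, (5) gives $\|s\|_\infty^2+\|a\|_\infty^2=O(V_t/k+\|r\|_\infty^2)$. ∎

### 3.5 Completing the proof

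Prices with $\|g\|_\infty\le\varepsilon$ are an ε-CE. Put $\theta=h\gamma$. By (3), (4), (7) and Lemma 1(i), in the sup norm,
$$\tau g=-a+O(\nu_t^2),\qquad s'=(1-\theta)s+ha+O(h\nu_t^2),\qquad u'-u=O(h\nu_t/\tau).\tag{11}$$

**Part (a).** By Lemma 4, $\sum_t\|g^t\|_\infty^2=O(S/\tau^2)$. With $c$ now fixed, $S/\tau^2=O(\chi\rho^3\sigma\Lambda^6/\gamma)$, which gives the count. The sequence $u^t=\log x^t+\ell^t-g^t$ is bounded by Lemma 2, and $g^t\to0$. So every limit point of $(p^t)$ is positive and clears the market.

**Part (b).** Write $\bar u^t=\log\bar p^t=\sum_i\varpi_{t,i}u^i$, where $\varpi_{t,\cdot}$ are the probability weights of the moving average. Define
$$\bar g^t=\sum_i\varpi_{t,i}g^i,\qquad \mu^t=\tau\bar g^t+\gamma s^t,\qquad Q_t=\sum_i\varpi_{t,i}\|u^i-u^t\|_\infty^2 .$$
The terms in $a$ from (11) cancel in the recursion for $\mu$, leaving $\mu^{t+1}=(1-\theta)\mu^t+O(\theta\nu_t^2)$. Therefore
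$$\sum_t\|\mu^t\|_\infty=O(1/\theta+S)=O(S).$$
Young's inequality gives $Q_{t+1}\le(1-\theta/2)Q_t+\frac3\theta\|u^{t+1}-u^t\|_\infty^2$. Since $Q_0=0$,
$$\sum_tQ_t=O\big(S/(\gamma\tau)^2\big).$$

Expand $g(u)=\beta(u)-u$ around $\bar u^t$ and average. The linear terms cancel. We have $|g_{uu}[y,y]|\le\sigma^2\|y\|_\infty^2$ and $\sum_i\varpi_{t,i}\|u^i-\bar u^t\|_\infty^2\le4Q_t$. Hence
$$\|g(\bar u^t)\|_\infty\le\|\bar g^t\|_\infty+2\sigma^2Q_t\le\frac{\gamma\nu_t}\tau+\frac{\|\mu^t\|_\infty}\tau+2\sigma^2Q_t .$$
By the three summability bounds, the number of $t$ for which one of these terms exceeds $\varepsilon/3$ is at most
$$O(S)\Big(\frac{\gamma^2}{\tau^2\varepsilon^2}+\frac1{\tau\varepsilon}+\frac{\sigma^2}{\gamma^2\tau^2\varepsilon}\Big).$$
For $\gamma=\varepsilon^{1/4}$ this is $O(\chi\rho^3\sigma^3\Lambda^6\varepsilon^{-7/4})$. Phase $t$ has $O(\sigma\Lambda\log((t+1)/h))$ rounds, which gives the round bound. ∎

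## 4. Proof of Theorem 2

Notation introduced in Section 3 is not used here. On the positive orthant, let
$$\Pi(x)=\sum_j(x_j\log x_j-x_j-\alpha\log x_j).$$
Its Hessian is diagonal with entries $(x_j+\alpha)/x_j^2$, and Rule B posts the log-prices $u=\nabla\Pi(x)$. Let
$$\mathcal B(y,x)=\Pi(y)-\Pi(x)-\langle\nabla\Pi(x),y-x\rangle.$$
The conjugate $\Pi^*$ is finite and smooth on $\mathbb R^m$, with $\Pi^*(\nabla\Pi(x))=\sum_j(x_j-\alpha+\alpha\log x_j)$.

**Step 1: positivity and discretization error.** The sum $\sum_jx_j=1$ is conserved. Since $x_j-\alpha\le p_j\le x_j$, we have $\|p\|_1\ge1/2$, and (1) gives $z_j\le2D\le e^L$.

If $x_j\le\alpha/L$, then $b_j\le x_je^{-L}z_j\le x_j$, so $x_j$ does not decrease. Every step changes $x_j$ by at most $\eta\le\alpha/(4L)$. By induction, $x_j\ge\alpha/(2L)$ always, and the next value satisfies $x_j'/x_j\in[1/2,3/2]$.

Using $(x_j-b_j)^2\le x_j+b_j$, we obtain
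$$\mathcal B(x',x)=O(L\eta^2)\sum_j(1+b_j/x_j).$$
Now $\eta(b_j/x_j-1)\le\log(x_j/x_j')$, and the right side telescopes to at most $\log(2L/\alpha)\le2L$. So over any $N$ consecutive rounds,
$$\sum_t\mathcal B(x^{t+1},x^t)=O(mL^2\eta)=O(\omega).\tag{12}$$

**Step 2: an envelope.** For $x$ in the open simplex, define
$$\Phi(x)=2\Pi(x)+\min_{y\in\mathbb R^m}\{G(y)+\Pi^*(y)-2\langle x,y\rangle\}.$$
By (1), $G(y)\ge\max_jy_j\ge\langle x,y\rangle$. The function $\Pi^*(y)-\langle x,y\rangle$ is coercive, with minimum $-\Pi(x)$. So the minimum defining $\Phi$ is attained, and $\Phi(x)\ge\Pi(x)\ge-1-\log m$. Taking $y=u^0$ gives $\Phi(x^0)\le G(u^0)-\Pi^*(u^0)\le O(L)$.

Write the minimizer as $\hat u=\nabla\Pi(\hat x)$. Optimality says that $\hat b:=2x-\hat x\in\partial G(\hat u)$. Use $\hat u$ as a candidate in $\Phi(x')$, and then use monotonicity of $\partial G$:
$$\begin{aligned}\Phi(x')-\Phi(x)&\le2\eta\langle u-\hat u,x-b\rangle+2\mathcal B(x',x)\\&\le2\eta\langle u-\hat u,x-\hat b\rangle+2\mathcal B(x',x)\\&\le-2\eta\,\mathcal B(x,\hat x)+2\mathcal B(x',x).\end{aligned}$$
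The last line uses $x-\hat b=\hat x-x$ and $\langle u-\hat u,x-\hat x\rangle\ge\mathcal B(x,\hat x)$.

Sum over $t<T$ and apply (12). The average of $\mathcal B(x^t,\hat x^t)$ is $O(L/(\eta T)+\omega)=O(\omega)$. So $\mathcal B(x^{t_0},\hat x^{t_0})=O(\omega)$ for at least half of the times $t_0<T$. Fix such a $t_0$ and its $\hat x,\hat u,\hat b$.

**Step 3: the ledger stays close for $N$ rounds.** Put $A_t=\mathcal B(x^t,\hat x)$. The three-point identity and monotonicity of $\partial G$ give
$$A_{t+1}\le A_t+\eta\big\langle u^t-\hat u,\ (x^t-\hat x)-2(x^{t_0}-\hat x)\big\rangle+\mathcal B(x^{t+1},x^t).$$
For each ratio $r=x_j^t/\hat x_j$ we have $A_t\ge\alpha(r-1-\log r)$. So while $A_t\le\alpha/10$, all these ratios lie in $[1/2,2]$. The Hessian of $\Pi$ between $\hat x$ and $x^t$ is then within a factor 4 of its value at $\hat x$. Cauchy–Schwarz gives
$$A_{t+1}\le A_t+O(\eta)(A_t+A_{t_0})+\mathcal B(x^{t+1},x^t).$$
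By (12), $\eta N=1$ and the discrete Gronwall inequality, $A_t=O(\omega)$ for $t_0\le t\le t_0+N$. The condition $A_t\le\alpha/10$ persists by induction because $\omega\le c^2\alpha$.

Put $\theta_j=\alpha/(\hat x_j+\alpha)$. For these $t$ we conclude that
$$|x_j^t/\hat x_j-1|=O\big(c\sqrt{\varepsilon\theta_j}\big)=O(c)(\varepsilon+\theta_j).\tag{13}$$

**Step 4: the equilibrium.** Bars denote averages over the window, and $p_j^{\max}$ is the highest price of chore $j$ in it. Summing the update gives $\bar b=\bar x-(x^{t_0+N}-x^{t_0})$. By (13) and $\alpha/x_j^t\ge\theta_j/2$,
$$\bar b_j=\hat x_je^{O(c)(\varepsilon+\theta_j)},\qquad p_j^{\max}\le\hat x_je^{O(c)(\varepsilon+\theta_j)-\theta_j/2},\qquad p_j^{\min}\ge\hat x_j\big(1-O(c\varepsilon+\alpha/\hat x_j)\big).$$
Hence $\bar z_j\ge\bar b_j/p_j^{\max}\ge e^{-O(c\varepsilon)}$. So $X$ is well defined, and it clears the market exactly.

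By (1), monotonicity and convexity of $d_i$, and monotonicity of $\phi_i$,
$$d_i(X_i)\le e^{O(c\varepsilon)}d_i(\bar X_i)\le e^{O(c\varepsilon)}B_i/\phi_i(p^{\min}).\tag{14}$$
In particular, $\langle p^{\min},X_i\rangle\le\phi_i(p^{\min})d_i(X_i)\le e^{O(c\varepsilon)}B_i$.

Let $\bar b_{ij}$ be agent $i$'s average earning from chore $j$. Then $\sum_j\bar b_{ij}=B_i$ and $\bar b_{ij}\le\bar b_j=O(\hat x_j)$. Also $\bar X_{ij}\ge\bar b_{ij}/p_j^{\max}$ and $\bar z_j\le\bar b_j/p_j^{\min}$. Therefore
$$\langle p^{\min},X_i\rangle\ge\sum_j\bar b_{ij}\frac{(p_j^{\min})^2}{p_j^{\max}\,\bar b_j}\ge\sum_j\bar b_{ij}\big(1-O(c\varepsilon+\alpha/\hat x_j)\big)\ge(1-O(c\varepsilon))B_i-O(m\alpha).$$
Since $m\alpha=c\varepsilon B_{\min}$, agent $i$ earns $(1\pm O(c\varepsilon))B_i$. Any bundle earning at least this much has disutility at least $(1-O(c\varepsilon))B_i/\phi_i(p^{\min})$. Together with (14), this proves the theorem for small $c$. ∎

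## 5. Proof of Proposition 3

Take coefficient vectors proportional to $(1,K)$ and $(K,1)$ with $K\ge40$, so that $D=\sqrt{1+K^2}$. At prices $(y,1-y)$,
$$z_1=\frac1{2y}\Big(\frac{K^2y^2}{K^2y^2+(1-y)^2}+\frac{y^2}{y^2+K^2(1-y)^2}\Big),\qquad yz_1+(1-y)z_2=1.$$
Both rules have the form $y\leftarrow y-\eta_t\psi(y)$. For the multiplicative rule, $\psi=y(z_1-1)$. For the relative rule, $\psi=(z_1-1)/(2(1-y))$.

At $y_0=1/(K+1)$ we have $z_1\ge(K+1)/4$, while $z_1\to0$ as $y\to0$. So there is an equilibrium $y_*\in(0,y_0)$. The point $1/2$ is also an equilibrium.

The map from the starting point to the $t$-th iterate is continuous and fixes $y_*$ and $1/2$. Hence, for every $t$, some trajectory is at $y_0$ at time $t$. Positivity of its next price forces $\eta_t<y_0/\psi(y_0)$. This bound is $O(1/K)$ for the multiplicative rule and $O(1/K^2)$ for the relative rule.

On $[1/8,1/4]$ we have $1<z_1\le8$, so $0<\psi\le5$. The trajectory from $y=1/4$ therefore stays in this interval for $\Omega(K)$ and $\Omega(K^2)$ rounds, respectively.

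No price in this interval supports either kind of $0.1$-equilibrium. In such an equilibrium, agent 1 would earn between $0.45$ and $0.55$, of which less than $0.28$ comes from chore 1. She would therefore do at least $0.17$ units of chore 2. With coefficients $(1,K)$, her disutility would be at least $0.17K\ge6.8$. But $4.4$ units of chore 1 earn at least as much, with disutility $4.4<0.9\cdot6.8$. ∎
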